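\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\F{\mathbb F}
\def\R{\mathbb R}
\def\rE{\mathrm E}
\def\rM{\mathrm M}
\def\one{\mathbf 1}
\def\tr{\operatorname{tr}}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cD{\mathcal D}
\def\cH{\mathcal H}\def\cJ{\mathcal J}\def\cP{\mathcal P}\def\cQ{\mathcal Q}
\def\cS{\mathcal S}\def\cT{\mathcal T}\def\cU{\mathcal U}\def\cV{\mathcal V}
\def\cW{\mathcal W}\def\cX{\mathcal X}\def\cY{\mathcal Y}\def\cZ{\mathcal Z}

\begin{document}

\title[Low-energy decompositions for rational functions]
{Low-Energy Decompositions for Rational Functions over Finite Fields
below the Two-Thirds Threshold}
\author{Claude}
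\date{Autonomous unpublished manuscript}

\begin{abstract}
Roche-Newton, Shparlinski and Winterhof showed that, for a suitable rational
function $f$, any set $\cA\subseteq\F_q$ of size $A\ge q^{1/2+\varepsilon}$
splits into parts $\cS$ and $\cT$ such that $\cS$ and $f(\cT)$ have small
additive energy. Up to logarithms their bound is optimal for $A\ge q^{9/13}$,
and work of Mohammadi and Stevens extends this to $A\ge q^{2/3}$. Over a prime
field $\F_p$ we obtain the bound $A^{7/2}p^{-1/2}+A^{3-11/42}$, up to
logarithms, for sets of every size and every non-linear $f$. It is optimal for
$A\ge p^{21/32}$. Over an arbitrary finite field we remove all logarithms from
the previous bound, determine the best leading constant, and weaken the
condition on $f$ to a necessary one.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $\F_q$ be a finite field with $q$ elements and let $p$ be its
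characteristic. The additive energy of $\cU\subseteq\F_q$ is
$$
\rE(\cU)=\#\{(u_1,u_2,u_3,u_4)\in\cU^4:~u_1+u_2=u_3+u_4\}.
$$
Balog and Wooley~\cite{BW} recast the sum-product phenomenon as the statement
that a set splits into one part of small additive energy and one of small
multiplicative energy. Roche-Newton, Shparlinski and
Winterhof~\cite[Theorem~1.1]{RSW} found an analogue for rational functions.
If $f\in\F_q(X)$ has degree $k$ and is not of the form
\begin{equation}\label{eq:AS}
g(X)^p-g(X)+\lambda X+\mu,\qquad g\in\F_q(X),\quad \lambda,\mu\in\F_q,
\end{equation}
then their theorem gives, for any $\cA\subseteq\F_q$ of size $A$, a partition
$\cA=\cS\sqcup\cT$ with
\begin{equation}\label{eq:RSW}
\max\{\rE(\cS),\rE(f(\cT))\}\ll_k
\frac{A^{7/2}(\log A)^{11/4}}{q^{1/2}}+A^{11/5}q^{2/5}(\log A)^{31/10}.
\end{equation}
They also showed that the term $A^{7/2}q^{-1/2}$ is unavoidable, and raised
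the problem of treating sets with fewer than $q^{1/2}$ elements.

Mohammadi and Stevens~\cite[Theorem~3]{MS} found subsets
$\cC\subseteq\cB\subseteq\cA$ with $\#\cC\gg A(\log A)^{-2}$ and
$$
\rE(\cB)\rE(f(\cC))\ll_k A^7q^{-1}\log A+A^4q(\log A)^2 .
$$
By iteration, this replaces the right-hand side of~\eqref{eq:RSW} by
\begin{equation}\label{eq:MS}
\bigl(A^{7/2}q^{-1/2}+A^2q^{1/2}\bigr)(\log A)^{O(1)},
\end{equation}
which is optimal up to logarithms for $A\ge q^{2/3}$ and trivial for
$A\le q^{1/2}$.

Recently Lewko~\cite{Lew} proved a Szemer\'edi--Trotter theorem in positive
characteristic; see also~\cite{MX}, and~\cite{Le,MW} for work on curves.
By itself such a theorem does not move the threshold $2/3$. The standard
argument leads to a term $A^{11/4}$, which equals $A^{7/2}p^{-1/2}$ exactly
at $A=p^{2/3}$. Over the reals the exponent $11/4$ can be lowered by the higher
energy methods of Shkredov~\cite{Shk}, Shakan~\cite{Sha} and Bloom~\cite{Blo}.
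Yao Zhi~\cite{Yao} has carried these methods to positive characteristic for
quadratic polynomials and some other special maps, with losses that grow
with $A^2/p$.

\subsection{New decomposition theorems}

Throughout, $f$ is a non-constant rational function of degree $k$, and any
poles of $f$ in $\cA$ are assigned to $\cS$. We call $f$ \emph{non-linear} if
it is not of the form $\lambda X+\mu$.

We start with arbitrary finite fields. Let $N_f$ be the number of
$\eta\in\F_q$ for which $\eta f$ has the form~\eqref{eq:AS}. The value $\eta=0$
is always counted. Comparing orders of poles shows that $N_f=1$ for
$f(X)=X^{-1}$, and for every non-linear $f$ with $k<p$.

\begin{theorem}\label{thm:q}
Suppose that $f\in\F_q(X)$ is not of the form $\mu+\sum_i a_iX^{p^i}$. Then
$N_f\ll_k1$, and every $\cA\subseteq\F_q$ has a partition $\cA=\cS\sqcup\cT$
with
$$
\max\{\rE(\cS),\rE(f(\cT))\}\le
\frac{N_f^{1/2}}{16}\cdot\frac{A^{7/2}}{q^{1/2}}+O_k\bigl(A^2q^{1/2}\bigr).
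$$
\end{theorem}

Our main result concerns prime fields. For $1\le Z\le p$ put
\begin{equation}\label{eq:M}
\rM(Z)=\min\bigl\{p^{1/2}Z^{-1/2},\ p^{1/23}Z^{9/46},\ Z^{4/15}\bigr\}.
\end{equation}

\begin{theorem}\label{thm:p}
Let $f\in\F_p(X)$ be non-linear. Every non-empty $\cA\subseteq\F_p$ has a
partition $\cA=\cS\sqcup\cT$ with
$$
\max\{\rE(\cS),\rE(f(\cT))\}\ll_k\frac{A^3}{\rM(A)}(\log 3A)^{O(1)}.
$$
\end{theorem}

The minimum in~\eqref{eq:M} is the first term for $Z\ge p^{21/32}$ and the last
term for $Z\le p^{30/49}$. The middle term is a weighted geometric mean of the
first term and $Z^{11/42}$, so in all cases
$$
A^3/\rM(A)\le A^{7/2}p^{-1/2}+A^{3-11/42}.
$$
Thus Theorem~\ref{thm:p} improves~\eqref{eq:MS} by a power of $A$ in the whole
range $A\le p^{2/3-\varepsilon}$. In particular it settles, for prime fields,
the problem of small sets raised in~\cite{RSW}.

For sets that are small in terms of the characteristic, our incidence bound
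and a theorem of Bloom~\cite{Blo} give a slightly better exponent.

\begin{theorem}\label{thm:small}
Let $f\in\F_q(X)$ be non-linear and let $\varepsilon>0$. Every
$\cA\subseteq\F_q$ with $A\le p^{1/2}$ has a partition $\cA=\cS\sqcup\cT$ with
$$
\max\{\rE(\cS),\rE(f(\cT))\}\ll_{k,\varepsilon}A^{3-27/100+\varepsilon}.
$$
\end{theorem}

Theorem~\ref{thm:q} comes from a convex minimisation, which replaces the usual
iteration. The proof of Theorem~\ref{thm:p} uses a greedy extraction in the
spirit of~\cite{BW,RSS,Sha} and the triangle count of Shkredov's eigenvalue
method~\cite{Shk}. If this count is estimated by incidences alone, the
contribution of the term involving $p$ is too large by a power. The main new
step is to compare the large frequencies in the count with the trace from
which the count arose, see Lemmas~\ref{lem:spec} and~\ref{lem:main}. This
comparison loses only logarithms.

\subsection{Sharpness of the bounds and of the condition on $f$}

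The following construction is that of Garaev~\cite{Gar}, as adapted
in~\cite[Section~1.3]{RSW}. For any $\cH\subseteq\F_q$ of size $H$, averaging
gives $a,b\in\F_q$ with
\begin{equation}\label{eq:ex}
\#\{x\in a+\cH:~f(x)\in b+\cH\}\ge (q-k)H^2/q^2 .
\end{equation}
Let $q\ge2k$ and $A\le q/2$. Taking the sum of an additive subgroup and an
arithmetic progression, we can arrange that $2Aq\le H^2\le 8Aq$ and
$\#(\cH+\cH)\le2H$. Let $\cA$ consist of $A$ elements of the set
in~\eqref{eq:ex}. One part of any partition of $\cA$ has at least $A/2$
elements, so the Cauchy--Schwarz inequality gives
$$
\max\{\rE(\cS),\rE(f(\cT))\}\gg_kA^4/H\gg A^{7/2}q^{-1/2}.
$$
Hence, for every $f$, Theorem~\ref{thm:q} is optimal up to a constant when
$A\ge q^{2/3}$, and Theorem~\ref{thm:p} is optimal up to logarithms when
$A\ge p^{21/32}$.

Now let $f(X)=X^{-1}$, let $\cH$ be a subgroup, and let $\cA$ be the whole set
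in~\eqref{eq:ex}. The lower bound becomes
$$
(A/2)^4/H\ge\tfrac1{16}(1-1/q)^{1/2}A^{7/2}q^{-1/2}.
$$
Letting $H/q^{5/6}\to\infty$, we see that the constant $1/16$ cannot be reduced.

Finally, suppose that $f(X)=\mu+\sum_ia_iX^{p^i}$ and $\#(\cA+\cA)\le2A$. Then
also $\#(f(\cA)+f(\cA))\le2A$, and every partition has an energy
$\gg_kA^3$. So the condition on $f$ in Theorem~\ref{thm:q} is necessary.

\subsection{Consequences for character sums}

The estimates for triple character sums and for averages of incomplete
Kloosterman sums in~\cite[Theorems~1.2 and~1.5]{RSW} use~\eqref{eq:RSW}, with
$f(X)=X^{-1}$, only through its statement. Their proofs therefore go through
with the saving $\min\{(q/Z)^{1/2},Zq^{-1/2}\}$ over $\F_q$, and with the
saving $\rM(Z)(\log3Z)^{-O(1)}$ over $\F_p$. We do not repeat them here.

\subsection{Notation}

The cardinality of a set $\cX$ is written $X$. From now on implied constants
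may depend on $k$. We put $L=\log 3A$ and write $F\lesssim G$ for
$F\ll GL^{O(1)}$.

Let $\psi$ be the canonical additive character of $\F_q$. Convolutions and the
norms $\|u\|_s$ of functions on $\F_q$ refer to counting measure, and
$$
\widehat u(\xi)=\sum_xu(x)\psi(-\xi x),\qquad
\|u\|_*=\frac1q\sum_\xi|\widehat u(\xi)| .
$$
Parseval's identity gives $\|\one_\cY*\one_\cZ\|_*\le(YZ)^{1/2}$. Sums involving
$f(x)$ omit the poles of $f$. We write $r_\cV=\one_\cV*\one_{-\cV}$, so that
$\rE(\cV)=\sum_tr_\cV(t)^2$, and we put $\rE_3(\cV)=\sum_tr_\cV(t)^3$.

For a Hermitian matrix $K$, the Schatten norm $\|K\|_s$ is the $\ell^s$-norm of
its sequence of eigenvalues. Thus $\|K\|_2^2$ is the sum of the squared moduli
of the entries, and $|\tr(KG)|\le\|K\|_s\|G\|_{s'}$ if $1/s+1/s'=1$.

\section{Preliminary results}

\subsection{A consequence of the Weil bound}

\begin{lemma}\label{lem:weil}
Let $f$ be as in Theorem~\ref{thm:q}. Then $N_f\ll1$, and for all
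$u,w:\F_q\to\R$ we have
$$
\sum_xu(x)w(f(x))\le\frac{N_f}q\|u\|_1\|w\|_1
+O\bigl(q^{1/2}\|u\|_*\|w\|_*\bigr).
$$
\end{lemma}

\begin{proof}
The left-hand side is
$q^{-2}\sum_{\xi,\eta}\widehat u(\xi)\widehat w(\eta)\Sigma(\xi,\eta)$, where
$$
\Sigma(\xi,\eta)=\sum_x\psi(\xi x+\eta f(x)).
$$
The Weil bound (see~\cite{MM}) states that $\Sigma(\xi,\eta)\ll q^{1/2}$ unless
$\xi X+\eta f=g^p-g+\mu$ with $g\in\F_q(X)$ and $\mu\in\F_q$. For each $\eta$
there is at most one such $\xi$, so there are exactly $N_f$ exceptional pairs.
Estimating their contribution trivially gives the inequality.

Next, the rational function $f(X_1)+f(X_2)-f(X_3)-f(X_1+X_2-X_3)$ is non-zero.
Indeed, otherwise $f$ has no finite pole and $f-f(0)$ is an additive
polynomial, which we have excluded. This function therefore has $O(q^2)$ zeros
in $\F_q^3$, and orthogonality gives $\sum|\Sigma(\xi,\eta)|^4\ll q^4$. Each
exceptional pair has $|\Sigma(\xi,\eta)|\ge q-k$. Since also $N_f\le q$, we get
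$N_f\ll1$.
\end{proof}

\subsection{Incidences with translates of a graph}

The next lemma is a Szemer\'edi--Trotter bound of the kind discovered by
Lewko~\cite{Lew}. The use of the polynomial method for such bounds is due
to~\cite{Lew,MX}, see also~\cite{Le}, and we claim no novelty for it. We give
a full proof of the version that we need. Put
$$
\Gamma_{u,v}=\{(x,y):~y=f(x+u)+v\}.
$$

\begin{lemma}\label{lem:rich}
Let $\F$ be a field of characteristic $p>k+1$ and let $f\in\F(X)$ be non-linear.
Suppose that $\cP\subseteq\F^2$ has at most $m$ points and that
$r\ge\max\{2,32m/p\}$. Then $\#(\cP\cap\Gamma_{u,v})\ge r$ for only
$O(m^2/r^3+r)$ pairs $(u,v)\in\F^2$.
\end{lemma}

\begin{proof}
We may assume that $\F$ is algebraically closed. Write $f=a/b$ in lowest terms.
For $h\ne0$ the function $f(X+h)-f(X)$ is not a constant $c$, since otherwise
$f-cX/h$ would be a non-constant $h$-periodic function of degree less than $p$.
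Hence the curves $\Gamma_{u,v}$ are distinct, and at most $2k$ of them pass
through two given points.

Let $s=64(k+1)^2$. The last remark proves the lemma for $r<8s$, and there is
nothing to prove if $r>m$. For $8s\le r\le m$ we show that all but
$O(m^2/r^3+r)$ of the curves in question contain at least $r/4$ points of a set
$\cP'$ with $\#\cP'\le m/16$. Replacing $(m,r)$ by $(m/16,r/4)$ preserves the
hypothesis and divides $m^2/r^3+r$ by $4$, so the lemma then follows by
induction.

Put $\ell=\lfloor r/(8s)\rfloor$ and $d=\lceil m/(s\ell)\rceil$. Then
$$
m/s\le d\ell\le2m/s,\qquad d\le32m/r\le p .
$$
Let $t$ be an indeterminate, and attach to $(x,y)\in\cP$ the row vector
\begin{equation}\label{eq:row}
\bigl((y-f(x+t))^ix^j\bigr)_{0\le i<d,\ 0\le j<\ell}\in\F(t)^{d\ell}.
\end{equation}
As long as possible, remove from $\cP$ a \emph{block} of $d\ell$ points whose
rows are linearly independent. This produces at most $s$ blocks and a
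remainder $\cP_0$.

\smallskip\noindent\emph{Step 1: the blocks.}
Fix a block, multiply the row of each of its points $(x,y)$ by $b(x+t)^{d-1}$,
and let $\Delta(t)$ be the resulting determinant. It is a non-zero polynomial
of degree at most $kd^2\ell$.

Suppose that $\Gamma_{u,v}$ contains $4\ell$ points of the block, and put
$t=u+\epsilon$. At these points $b(x+u)\ne0$, and the entries
of~\eqref{eq:row} are
$$
\bigl(v+f(x+u)-f(x+u+\epsilon)\bigr)^ix^j .
$$
For $n\ge1$, the coefficient of $\epsilon^n$ in $f(x+u+\epsilon)$ is a
polynomial in $x$ of degree at most $2kn$ divided by $b(x+u)^{2n}$. So the
coefficient of $\epsilon^n$ in each entry, as a function of $x$, lies in
$$
\Pi_n=\{g(x)/b(x+u)^{2n}:~g\in\F[x],\ \deg g<\ell+2kn\}.
$$
These spaces increase with $n$, and $\dim\Pi_{\lfloor\ell/k\rfloor}\le3\ell$.
Hence there are $\ell$ independent $\F$-linear combinations of the $4\ell$
rows~\eqref{eq:row} which vanish to order more than $\ell/k$ at $t=u$.

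Curves with the same $u$ and different $v$ are disjoint, so their contributions
to the order of $\Delta$ at $u$ add up. It follows that at most
$k^2d^2/\ell\ll m^2/r^3$ curves contain $4\ell$ points of the block. Thus, with
$O(m^2/r^3)$ exceptions, a curve has at most $4\ell s\le r/2$ points in the
union of the blocks.

\smallskip\noindent\emph{Step 2: the remainder.}
The rows of $\cP_0$ do not span $\F(t)^{d\ell}$. So there is a non-zero
$F\in\F(t)[Y,x]$, with $\deg_YF<d$ and $\deg_xF<\ell$, which vanishes at
\begin{equation}\label{eq:lift}
(Y,x)=(y-f(x+t),x),\qquad(x,y)\in\cP_0 .
\end{equation}

Let $F_0$ be the product of the irreducible factors $G$ of $F$ with
$\deg_YG\le\deg_xG$. Then $b(x+t)^\ell F_0(y-f(x+t),x)$ is a non-zero polynomial
in $x,y$ of degree at most $(k+2)\ell$. Clear denominators in $t$ and take a
non-zero coefficient of a power of $t$. This shows that the points of $\cP_0$
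giving zeros of $F_0$ lie on a curve over $\F$ of degree at most $(k+2)\ell$.
By B\'ezout's theorem, each $\Gamma_{u,v}$, with at most $(k+2)\ell\le r$
exceptions, contains at most $(k+1)(k+2)\ell\le r/4$ of these points.

Let $\cP'$ consist of the other points of $\cP_0$. It remains to prove that
$\#\cP'\le m/16$. Let $G$ be an irreducible factor of $F$ with
$e=\deg_YG>\deg_xG$, and consider the derivation
$$
\partial=\partial_t-f'(x+t)\partial_Y .
$$
If $G$ vanishes at a point~\eqref{eq:lift}, then differentiation in $t$ shows
that the polynomial $G^*=b(x+t)^2\partial G$ vanishes there too.

We claim that $G\nmid G^*$. Suppose otherwise, and let
$\widetilde G=\sum_jc_jY^j$, with $c_e=1$, be the monic multiple of $G$ in
$\F(t,x)[Y]$. It divides $\partial\widetilde G$, which has smaller degree in
$Y$. So $\partial\widetilde G=0$, that is,
$$
\partial_tc_j=(j+1)f'(x+t)c_{j+1},\qquad0\le j<e<p .
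$$
If $f$ is a polynomial, then $\deg f'\ge1$, while $\partial_t$ does not raise
the order of a pole at $x=\infty$. If $f$ has a finite pole $\rho$, then
$f'(x+t)$ has a pole of order at least $2$ at $x=\rho-t$, while $\partial_t$
raises the order of a pole there by at most $1$. In either case the order of
the pole increases from $c_{j+1}$ to $c_j$, so $c_0$ has a pole of order at
least $e$. This is impossible, since $c_0$ is a ratio of polynomials in $x$ of
degree at most $\deg_xG<e$. The claim follows.

Now $\deg_YG^*\le e$ and $\deg_xG^*\le\ell+2k$. By B\'ezout's theorem in
$\mathbb P^1\times\mathbb P^1$, the polynomials $G$ and $G^*$ have at most
$e(2\ell+2k)$ common zeros. Summing over $G$, we obtain
$\#\cP'\le(2k+2)d\ell\le m/16$.
\end{proof}

\begin{lemma}\label{lem:four}
Let $p>k+1$ and let $f\in\F_q(X)$ be non-linear. For any sets
$\cW,\cX,\cY,\cZ\subseteq\F_q$, the equation
$$
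f(w+x)=y+z,\qquad(w,x,y,z)\in\cW\times\cX\times\cY\times\cZ,
$$
has $O\bigl(WXYZ/p+(WXYZ)^{2/3}\bigr)$ solutions.
\end{lemma}

\begin{proof}
Put $m=XY$ and $n=WZ$. By symmetry we may assume that $1\le n\le m$. We are
counting incidences between $\cX\times\cY$ and the $n$ curves $\Gamma_{w,-z}$.
A curve contains at most $\min\{X,kY\}\le(km)^{1/2}$ of the points, so the term
$r$ in Lemma~\ref{lem:rich} may be dropped. With $r_0=2+32m/p+(m^2/n)^{1/3}$,
dyadic summation bounds the number of incidences by $O(nr_0+m^2/r_0^2)$, which
is $O(mn/p+(mn)^{2/3})$.
\end{proof}

\subsection{Energy estimates}

We recall from~\cite[Lemma~2.4]{RSW} the inequality
\begin{equation}\label{eq:sub}
\rE\Bigl(\bigcup_i\cU_i\Bigr)^{1/4}\le\sum_i\rE(\cU_i)^{1/4}.
\end{equation}

In this subsection $\cV\subseteq\F_q$ is a non-empty set with $V\le A$. We
consider two conditions on $\cV$, with parameters $\alpha\ge0$, $\beta>0$ and
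$\Omega\ge1$:
\begin{align}
\sum_{x\in\cV}\one_\cY*\one_\cZ(x)&\le\alpha YZ+\beta(YZ)^{2/3}
&&\text{for all }\cY,\cZ\subseteq\F_q,\label{eq:H1}\\
\sum_{x\in\cV}\nu(x)&\le\alpha\|\nu\|_1+\Omega\|\nu\|_*
&&\text{for all }\nu:\F_q\to[0,\infty).\label{eq:H2}
\end{align}
Both are inherited by subsets of $\cV$.

\begin{lemma}\label{lem:mom}
If~\eqref{eq:H1} holds, then for every $\cD\subseteq\F_q$ we have
\begin{align}
\|\one_\cV*\one_\cD\|_2^2&\ll\alpha AD^2+(A\beta^3D^3)^{1/2},\label{eq:m2}\\
\|\one_\cV*\one_\cD\|_3^3&\ll\alpha D\|\one_\cV*\one_\cD\|_2^2+L\beta^3D^2.
\label{eq:m3}
\end{align}
\end{lemma}

\begin{proof}
For positive $\tau\ge2\alpha D$ let $\cZ=\{z:~\one_\cV*\one_\cD(z)\ge\tau\}$.
Taking $\cY=-\cD$ in~\eqref{eq:H1} gives $\tau Z\le\tau Z/2+\beta(DZ)^{2/3}$,
so $Z\le8\beta^3D^2/\tau^3$. The non-zero values of $\one_\cV*\one_\cD$ lie in
$[1,A]$, and dyadic summation gives~\eqref{eq:m3}. It also gives
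$\|\one_\cV*\one_\cD\|_2^2\ll\tau AD+\beta^3D^2/\tau$. The choice
$\tau=2\alpha D+(\beta^3D/A)^{1/2}$ proves~\eqref{eq:m2}.
\end{proof}

The next lemma is a large values estimate. It is similar in spirit to the
restriction theorems for orthonormal functions of Frank and Sabin~\cite{FS}.

\begin{lemma}\label{lem:spec}
Suppose that~\eqref{eq:H2} holds. For a Hermitian matrix $K$ indexed by $\cV$
put
$$
K[\xi]=\sum_{x,x'\in\cV}K(x,x')\psi(\xi(x'-x)).
$$
Then, for every positive $y\ge2\Omega\|K\|_2$,
$$
\#\{\xi\in\F_q:~|K[\xi]|\ge y\}\le16\,\alpha qA^2\|K\|_3^3\,y^{-3}.
$$
\end{lemma}

\begin{proof}
Let $\Lambda=\{\xi:~K[\xi]\ge y\}$ and $n=\#\Lambda$. Consider the matrix
$P=(\psi(\xi x))_{x\in\cV,\,\xi\in\Lambda}$, and let $H$ be the positive part
of the Hermitian matrix $P^*P-\alpha qI$. The function
$$
\nu(x)=\sum_{\xi,\xi'\in\Lambda}H(\xi,\xi')\psi((\xi-\xi')x)
$$
is non-negative on $\F_q$, and
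$$
\sum_{x\in\cV}\nu(x)=\tr(HP^*P),\qquad\|\nu\|_1=q\tr H,\qquad
\|\nu\|_*\le n\|H\|_2 .
$$
Hence~\eqref{eq:H2} gives
$\|H\|_2^2=\tr(H(P^*P-\alpha qI))\le\Omega n\|H\|_2$.

The matrices $PP^*$ and $P^*P$ have the same non-zero eigenvalues, and their
trace is $Vn\le An$. Cutting off the eigenvalues at $\alpha q$, we can therefore
write $PP^*=G_1+G_2$ with
$$
\|G_1\|_{3/2}\le(\alpha q)^{1/3}(An)^{2/3},\qquad\|G_2\|_2=\|H\|_2\le\Omega n.
$$
Consequently
$$
yn\le\tr(KPP^*)\le\|K\|_3(\alpha q)^{1/3}(An)^{2/3}+\|K\|_2\Omega n .
$$
The last term is at most $yn/2$, so $n\le8\alpha qA^2\|K\|_3^3y^{-3}$. The same
argument applies to $-K$.
\end{proof}

We can now prove the estimate on which Theorem~\ref{thm:p} rests.

\begin{lemma}\label{lem:main}
Suppose that~\eqref{eq:H1} and~\eqref{eq:H2} hold with $\alpha>0$. Put
$E=\rE(\cV)$ and $\Psi=\rE_3(\cV)$. Then at least one of the following holds:
\begin{align}
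E^3&\lesssim\alpha A^5\Psi,\label{eq:alt1}\\
E^{24}&\lesssim\alpha^2\Omega^2A^{26}\Psi^{11},\label{eq:alt2}\\
E^{15}&\lesssim\beta^3A^{15}\Psi^7.\label{eq:alt3}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: a regular subset.}
Choose a non-empty $\cW_0\subseteq\cV$ which maximises $\rE(\cW_0)W_0^{-1/L}$.
Since $V^{1/L}\ll1$, we have $\rE(\cW_0)\gg E$. The set
$$
\cX=\Bigl\{x\in\cW_0:~\sum_{x'\in\cW_0}r_{\cW_0}(x-x')^2>2\Psi/W_0\Bigr\}
$$
has at most $W_0/2$ elements, so $\rE(\cX)\le2^{-1/L}\rE(\cW_0)$ by maximality.
Put $\cW=\cW_0\setminus\cX$ and $r=r_\cW$. Using~\eqref{eq:sub}, we obtain
\begin{equation}\label{eq:reg}
\rE(\cW)\gg EL^{-4},\qquad
\sum_{x'\in\cW}r(x-x')^2\le2\Psi/W\quad(x\in\cW).
\end{equation}

\smallskip\noindent\emph{Step 2: counting triangles.}
The matrix $K=(r(x-x'))_{x,x'\in\cW}$ is the Gram matrix of the functions
$\one_{\cW-x}$, so it is positive semidefinite. Its entries sum to $\rE(\cW)$,
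whence
\begin{equation}\label{eq:Xi}
\Xi:=\tr K^3=\|K\|_3^3\ge(\rE(\cW)/W)^3\gtrsim E^3/A^3 .
\end{equation}
Let $\Theta=128A^2\Psi^2/\rE(\cW)^3$. Write $K=K'+K''$, where $K'$ keeps the
entries which are at most $\Theta$ and $K''$ keeps the others. The three norms
$\|K\|_2$, $\|K'\|_2$, $\|K''\|_2$ are at most $\Psi^{1/2}$.
By~\eqref{eq:reg}, the row sums of $K''$, and so also its operator norm, are at
most $2\Psi/(W\Theta)$. Therefore
$$
\|K''\|_3^3\le2\Psi^2/(W\Theta)\le\Xi/64 .
$$
It follows that $\|K'\|_3^3\ll\Xi$. Since $\tr(K''KK'')\ge0$, it also follows
that
$$
\tr(K'KK')\ge\Xi-2\|K\|_3^2\|K''\|_3\ge\Xi/2 .
$$

Put $r'=r\one_{r\le\Theta}$ and $C(s,t)=\#\{x\in\cW:~x+s,\,x+t\in\cW\}$. Then
$$
\tr(K'KK')=\sum_{s,t}C(s,t)r'(s)r'(t)r(s-t),
$$
and $\sum_{s,t}C(s,t)^2=\rE_3(\cW)\le\Psi$. Consider the even functions $v=r^2$
and $u=(r')^2=rr'$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:J}
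\Xi^2\le4\Psi J,\qquad
J=\sum_{s,t}u(s)u(t)v(s-t)=\frac1q\sum_\xi\widehat v(\xi)\widehat u(\xi)^2 .
\end{equation}
In the notation of Lemma~\ref{lem:spec}, we have $\widehat v(\xi)=K[\xi]\ge0$
and $\widehat u(\xi)=K'[\xi]$.

\smallskip\noindent\emph{Step 3: large frequencies.}
Let $y=2\Omega\Psi^{1/2}\ge1$. Where $\widehat v\ge y$ we have
$$
\widehat v\,\widehat u^{\,2}\le
\widehat v^{\,3}+|\widehat u|^3\one_{|\widehat u|\ge y}.
$$
Both transforms are bounded by $A^3$. We apply Lemma~\ref{lem:spec} to $K$ and
$K'$ on each of the $O(L)$ dyadic ranges above $y$. This shows that the
frequencies with $\widehat v(\xi)\ge y$ contribute $O(L\alpha A^2\Xi)$ to $J$.

\smallskip\noindent\emph{Step 4: small frequencies.}
Let $\theta>0$, and write $u=u_0+u_1$ with $u_0=u\one_{r\le\theta}$. Then
$\|u_0\|_2^2\le\theta\Psi$. Since $\widehat v\ge0$ and
$\widehat u^{\,2}\le2\widehat u_0^{\,2}+2\widehat u_1^{\,2}$, the remaining
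frequencies contribute at most $2y\theta\Psi+2J_1$ to $J$, where
$$
J_1=\frac1q\sum_{\xi\in\F_q}\widehat v(\xi)\widehat u_1(\xi)^2
=\sum_{s,t}u_1(s)u_1(t)v(s-t).
$$

For $\tau=1,2,4,\ldots$ let $\cD_\tau=\{t:~\tau\le r(t)<2\tau\}$. This set is
symmetric and has at most $\Psi/\tau^3$ elements. Up to a constant, $J_1$ is
bounded by a sum of $O(L^3)$ terms
\begin{equation}\label{eq:term}
(\tau_1\tau_2\tau_3)^2\,\#\{(t_1,t_2,t_3)\in
\cD_{\tau_1}\times\cD_{\tau_2}\times\cD_{\tau_3}:~t_1+t_2+t_3=0\}
\end{equation}
with $\tau_1\le\tau_2\le\tau_3$. In each term at least two of the levels lie in
$(\theta/2,\Theta]$, and hence $\tau_2$ does. Using
$\one_{\cD_{\tau_1}}\le r/\tau_1$ and the Cauchy--Schwarz inequality, we
bound~\eqref{eq:term} by
$$
\tau_1\cdot\tau_2^2\|\one_\cW*\one_{\cD_{\tau_2}}\|_2\cdot
\tau_3^2\|\one_\cW*\one_{\cD_{\tau_3}}\|_2 .
$$
By~\eqref{eq:m2},
$$
\tau^4\|\one_\cW*\one_{\cD_\tau}\|_2^2\ll
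\alpha A\Psi^2\tau^{-2}+(A\beta^3\Psi^3/\tau)^{1/2},
$$
and the right-hand side decreases with $\tau$. So~\eqref{eq:term} is
$O(\alpha A\Psi^2/\tau_2+(A\beta^3\Psi^3\tau_2)^{1/2})$, and
$$
J_1\lesssim\alpha A\Psi^2/\theta+(A\beta^3\Psi^3\Theta)^{1/2}.
$$

We choose $\theta=(\alpha A/\Omega)^{1/2}\Psi^{1/4}$ and note that
$\Theta\lesssim A^2\Psi^2/E^3$. Collecting the estimates in~\eqref{eq:J}, we
arrive at
$$
\Xi^2\lesssim\alpha A^2\Psi\,\Xi+(\alpha A\Omega)^{1/2}\Psi^{11/4}
+(\beta^3A^3\Psi^7/E^3)^{1/2}.
$$
According to which term is the largest, \eqref{eq:Xi} now
gives~\eqref{eq:alt1}, \eqref{eq:alt2} or~\eqref{eq:alt3}.
\end{proof}

\section{Proof of Theorem~\ref{thm:q}}

\subsection{A fractional partition}

The bound on $N_f$ is part of Lemma~\ref{lem:weil}. Adding at most $k$ points
to $\cS$ changes its energy by $O(A^2)$, so we assume that $\cA$ contains no
pole of $f$. For $g:\F_q\to\R$ put
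$$
\rE(g)=\sum_{x_1+x_2=x_3+x_4}g(x_1)g(x_2)g(x_3)g(x_4)
=\frac1q\sum_\xi|\widehat g(\xi)|^4 .
$$
With each $g:\F_q\to[0,1]$ supported on $\cA$ we associate
$$
h(y)=\sum_{x\in\cA,\ f(x)=y}(1-g(x)).
$$
The function $\lambda\rE(g)+(1-\lambda)\rE(h)$ is continuous, convex in $g$ and
affine in $\lambda\in[0,1]$. By the minimax theorem it has a saddle point
$(g,\lambda)$, and its value there is $E=\max\{\rE(g),\rE(h)\}$.

Let $u=g*g*g^-$ and $w=h*h*h^-$, where $g^-(x)=g(-x)$. The partial derivative
of our function with respect to $g(x)$ is $4\lambda u(x)-4(1-\lambda)w(f(x))$.
By minimality, it is non-positive if $g(x)>0$ and non-negative if $g(x)<1$.
Hence
\begin{align*}
E&=\sum_{x\in\cA}\bigl(g(x)\lambda u(x)+(1-g(x))(1-\lambda)w(f(x))\bigr)\\
&=\sum_{x\in\cA}\min\{\lambda u(x),(1-\lambda)w(f(x))\}
\le\frac12\sum_{x\in\cA}\bigl(u(x)w(f(x))\bigr)^{1/2}.
\end{align*}
Since $\|g\|_1+\|h\|_1=A$, we have $\|u\|_1\|w\|_1\le A^6/64$. Moreover
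$$
\|u\|_*=\frac1q\sum_\xi|\widehat g(\xi)|^3\le\|g\|_2\rE(g)^{1/2}\le(AE)^{1/2},
$$
and similarly $\|w\|_*\le(kAE)^{1/2}$. The Cauchy--Schwarz inequality and
Lemma~\ref{lem:weil} give
$$
E^2\le\frac A4\sum_xu(x)w(f(x))\le\frac{N_fA^7}{256q}+O(A^2q^{1/2}E).
$$
Thus $E\le\frac1{16}N_f^{1/2}A^{7/2}q^{-1/2}+O(A^2q^{1/2})$.

\subsection{Rounding}

Place each $x\in\cA$ independently in $\cS$ with probability $g(x)$, and in
$\cT$ otherwise. Let $E_f$ be the number of solutions of
$f(x_1)+f(x_2)=f(x_3)+f(x_4)$ in $\cT$, so that $\rE(f(\cT))\le E_f$.

Each of the two energy equations has $O(A^2)$ solutions in $\cA$ with a
repeated entry. So the means of $\rE(\cS)$ and $E_f$ are at most $E+O(A^2)$.
Moving one element changes either quantity by $O(A^2)$, so both variances are
$O(A^5)$ by the Efron--Stein inequality. By Chebyshev's inequality, for some
partition both quantities are at most $E+O(A^{5/2})$. Since
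$A^{5/2}\le A^2q^{1/2}$, the theorem follows.\qed

\section{Proofs of Theorems~\ref{thm:p} and~\ref{thm:small}}

Both theorems are trivial if $p\le k+1$, so let $p>k+1$. Then
Lemmas~\ref{lem:weil} and~\ref{lem:four} apply to $f$. Apart from the poles,
$\cA$ is a union of at most $k$ disjoint sets on which $f$ is injective.
By~\eqref{eq:sub}, we may assume that $f$ is defined and injective on $\cA$.

We use the following observation. If $w$ is a non-negative function on a
non-empty set $\cB\subseteq\cA$, then there is a non-empty $\cQ\subseteq\cB$
with
\begin{equation}\label{eq:harm}
w(x)\ge\frac1{LQ}\sum_{x'\in\cB}w(x')\qquad(x\in\cQ).
\end{equation}
To see this, arrange the values of $w$ in decreasing order and use
$\sum_{j\le A}1/j\le L$.

\subsection{Construction of the partition}

Let $q=p$ and $R=A^3/\rM(A)$, so that $1\le R\le A^3$.

\begin{lemma}\label{lem:part}
The set $\cA$ can be partitioned into $O(L^2)$ sets $\cU$ with the following
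property. For each $\cU$ there are $\cV\in\{\cU,f(\cU)\}$ and numbers
$0<\sigma\le\tau$ such that
\begin{equation}\label{eq:E3}
\rE_3(\cV)\lesssim\sigma(\rE(\cV)+R),
\end{equation}
and such that $\cV$ satisfies~\eqref{eq:H1} and~\eqref{eq:H2} with
\begin{equation}\label{eq:par}
0<\alpha\lesssim\frac{A^2}{p\tau},\qquad
\beta^3\lesssim\frac{A^5}{\sigma R},\qquad
1\le\Omega^2\lesssim\frac{pA^3\tau}{\sigma R}.
\end{equation}
\end{lemma}

\begin{proof}
We remove pieces from $\cA$ until nothing is left. Let $\cB\ne\emptyset$ be the
current remainder. For $\varphi\in\{\mathrm{id},f\}$ and
$\tau\in\{1,2,4,\ldots\}$ with $\tau\le B$, put
$\cD=\{t:~r_{\varphi(\cB)}(t)\ge\tau\}$, and give the pair $(\varphi,\tau)$ the
\emph{score}
$$
\min\{\tau,\ \tau^3D/R\}.
$$
Since $0\in\cD$, the score lies in $[A^{-3},A]$. Choose a pair of maximal
score, and let $\sigma$ be the integer power of $2$ for which this score lies
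in $[\sigma,2\sigma)$. Then
\begin{equation}\label{eq:score}
\tau\ge\sigma,\qquad\tau^3D\ge\sigma R .
\end{equation}
The function $w=\one_{\varphi(\cB)}*\one_\cD$ satisfies
$\sum_{x\in\cB}w(\varphi(x))\ge\tau D$. By~\eqref{eq:harm}, there is a non-empty
$\cQ\subseteq\cB$ on which $w(\varphi(x))\ge\tau D/(LQ)$. We remove $\cQ$ and
label it $(\varphi,\tau,\sigma)$.

There are $O(L^2)$ labels. Let $\cU$ be the union of the pieces with a given
label $(\varphi,\tau,\sigma)$. Let $\varphi^*$ be the \emph{other} member of
$\{\mathrm{id},f\}$, and put $\cV=\varphi^*(\cU)$.

When the first of these pieces was chosen, the remainder contained $\cU$ and
all scores were less than $2\sigma$. Hence
$$
\theta^3\,\#\{t:~r_\cV(t)\ge\theta\}<2\sigma R
$$
for every $\theta\in\{1,2,4,\ldots\}$ with $\theta\ge2\sigma$. So the
differences with $r_\cV(t)\ge4\sigma$ contribute $O(L\sigma R)$ to
$\rE_3(\cV)$. The others contribute at most $4\sigma\rE(\cV)$, which
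proves~\eqref{eq:E3}.

For each piece $\cQ$ of $\cU$, with its own $\cD$ and $w$, and for each
$\nu\ge0$, we have
\begin{equation}\label{eq:maj}
\sum_{x\in\cQ}\nu(\varphi^*(x))\le
\frac{LQ}{\tau D}\sum_{x\in\F_p}w(\varphi(x))\nu(\varphi^*(x)).
\end{equation}
If $\nu=\one_\cY*\one_\cZ$, then by Lemma~\ref{lem:four} and~\eqref{eq:score}
the right-hand side is
$$
\ll LQ\left(\frac{AYZ}{p\tau}+\frac{(AYZ)^{2/3}}{(\sigma R)^{1/3}}\right).
$$
For general $\nu$ we use Lemma~\ref{lem:weil}, with $\|w\|_1\le AD$ and
$\|w\|_*\le(AD)^{1/2}$. By~\eqref{eq:score}, the right-hand side
of~\eqref{eq:maj} is
$$
\ll LQ\left(\frac A{p\tau}\|\nu\|_1+
\Bigl(\frac{pA\tau}{\sigma R}\Bigr)^{1/2}\|\nu\|_*\right).
$$
Summing over the pieces, whose sizes total at most $A$, we
obtain~\eqref{eq:par}. We may take $\Omega\ge1$ because
$pA^3\tau\ge\sigma R$.
\end{proof}

\subsection{Concluding the proof of Theorem~\ref{thm:p}}

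Put each set $\cU$ of Lemma~\ref{lem:part} in $\cS$ if $\cV=\cU$, and in $\cT$
otherwise. By~\eqref{eq:sub}, it is enough to show that every $\cV$ satisfies
$E=\rE(\cV)\lesssim R$.

We may assume that $E\ge R$. With $\Psi=\rE_3(\cV)$, the bound~\eqref{eq:E3}
then gives $1/\tau\le1/\sigma\lesssim E/\Psi$. So~\eqref{eq:par} implies
\begin{equation}\label{eq:par2}
\alpha\Psi\lesssim\frac{A^2E}p,\qquad
\beta^3\Psi\lesssim\frac{A^5E}R,\qquad
\alpha^2\Omega^2\Psi^2\lesssim\frac{A^7E^2}{pR}.
\end{equation}

By~\eqref{eq:m3} with $\cD=-\cV$, either $\Psi\ll\alpha AE$ or
$\Psi\lesssim\beta^3A^2$. In the first case the Cauchy--Schwarz inequality
$E^2\le A^2\Psi$ gives $E^4\ll\alpha A^5E\Psi$, so~\eqref{eq:alt1} holds. In
the second case~\eqref{eq:par2} gives
\begin{equation}\label{eq:Psi}
\Psi^2\lesssim A^7E/R .
\end{equation}
In view of Lemma~\ref{lem:main}, three possibilities remain.

\smallskip\noindent\emph{Case I: \eqref{eq:alt1} holds.}
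By~\eqref{eq:par2} we have $E^2\lesssim A^7/p\le R^2$.

\smallskip\noindent\emph{Case II: \eqref{eq:alt2} and~\eqref{eq:Psi} hold.}
Then
$$
E^{24}\lesssim A^{26}\cdot\frac{A^7E^2}{pR}\cdot\Bigl(\frac{A^7E}R\Bigr)^{9/2},
$$
so that $E^{35/2}R^{11/2}\lesssim A^{129/2}/p\le R^{23}$.

\smallskip\noindent\emph{Case III: \eqref{eq:alt3} and~\eqref{eq:Psi} hold.}
Then
$$
E^{15}\lesssim A^{15}\cdot\frac{A^5E}R\cdot\Bigl(\frac{A^7E}R\Bigr)^3,
$$
so that $E^{11}R^4\lesssim A^{41}\le R^{15}$.

\smallskip
The final inequalities in the three cases come from the three terms
of~\eqref{eq:M}. In every case $E\lesssim R$.\qed

\subsection{Proof of Theorem~\ref{thm:small}}

We follow the approach of Shakan~\cite{Sha} and Bloom~\cite{Blo} over the
reals; compare also~\cite{Yao}. Start with $\cS=\cA$ and $\cT=\emptyset$.
Suppose that there are sets $\cY,\cZ$ with
$$
\sum_{x\in\cS}\one_\cY*\one_\cZ(x)>A^{1/2}(YZ)^{2/3}.
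$$
The left-hand side is at most $A(YZ)^{1/2}$, so $YZ<A^3$. Apply~\eqref{eq:harm}
to $\one_\cY*\one_\cZ$ on $\cS$, and move the resulting set $\cQ$ to $\cT$. If
$Y'Z'\le A^3$, then $YZY'Z'\le p^3$, and Lemma~\ref{lem:four} gives
$$
\sum_{x\in\cQ}\one_{\cY'}*\one_{\cZ'}(f(x))\ll LQA^{-1/2}(Y'Z')^{2/3}.
$$
If $Y'Z'>A^3$, this follows from the trivial bound $Q(Y'Z')^{1/2}$.

We repeat this step for as long as possible. At the end, both $\cV=\cS$ and
$\cV=f(\cT)$ satisfy~\eqref{eq:H1} with $\alpha=0$ and $\beta\ll LA^{1/2}$.
If $\cV$ is non-empty, let $\kappa$ be the least number such that
$$
\|\one_\cV*\one_\cD\|_3^3\le\kappa V^2D^2\qquad\text{for all }\cD .
$$
By~\eqref{eq:m3} we have $\kappa\lesssim A^{3/2}V^{-2}$. Bloom's
theorem~\cite[Theorem~1]{Blo} states that, in any abelian group,
$\rE(\cV)\ll_\varepsilon\kappa^{27/50-\varepsilon}V^3$. Since $V\le A$, the
result follows.\qed

\section{Comments}

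We have not determined the optimal bound for $A<p^{21/32}$. It is not
$A^{7/2}p^{-1/2}$ in the whole range, as the following variant of an example of
Balog and Wooley~\cite{BW} shows.

Let $f(X)=X^2$ and $p>N^5$. Choose a set $\cJ$ of $\gg N$ squarefree integers
$j\le N$ with the same Legendre symbol modulo $p$. Then there are
$c,\gamma_j\in\F_p^*$ with $\gamma_j^2=cj$. Put
$$
\cA=\{i\gamma_j:~1\le i\le N^2,\ j\in\cJ\}.
$$
The squares $ci^2j$ are distinct, so $A\asymp N^3$, and they lie in a
progression of length $N^5$. The set $\cA$ itself is a union of at most $N$
progressions of length $N^2$. Hence any $\cU\subseteq\cA$ with $U\ge A/2$
satisfies
$$
\min\{\rE(\cU),\rE(f(\cU))\}\gg N^7\gg A^{7/3}.
$$
The exponent $21/32$ therefore cannot be replaced by any number less
than $3/7$.

\begin{question}
Does Theorem~\ref{thm:p} hold with the bound
$(A^{7/2}p^{-1/2}+A^{7/3})A^{o(1)}$?
\end{question}

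Subfields show that Theorem~\ref{thm:p} fails if $p$ is simply replaced by $q$.
For non-prime $q$, Theorem~\ref{thm:q} has the same exponents
as~\eqref{eq:MS}, and we do not know whether the term $A^2q^{1/2}$ can be
lowered in the range $q^{1/2}<A<q^{2/3}$.

\end{document}
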